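# Thermalization and its failure in time-dependent billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gas of non-interacting particles in a billiard with a vibrating, inelastic wall is usually described by its mean square speed, assuming that collision phases, angles and speeds are independent. We remove this assumption in the limit of small amplitude and weak dissipation. From the deterministic dynamics we derive a kinetic equation for the whole distribution, valid for ergodic, integrable and mixed tables. For ergodic tables we solve it explicitly. The gas becomes Maxwellian, with a stagnation energy twice that given by the independence assumption. For convex tables with non-vanishing amplitude we find a necessary and sufficient condition for thermalization. It shows that chaos is not needed: a uniformly vibrating ellipse thermalizes. In contrast, the standard oval billiard does not thermalize for any $p\ge2$ and any deformation in its strictly convex range.

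## I. Introduction

According to the Loskutov–Ryabov–Akinshin conjecture [1], moving the wall of a chaotic billiard produces unlimited energy growth, or Fermi acceleration. Simulations show that inelastic collisions stop this growth [2]. The wall then both supplies and absorbs energy, which suggests that it acts as a heat reservoir.

Hansen, Ciro, Caldas and Leonel [3] developed this analogy for an oval billiard with vibration amplitude $A$ and restitution coefficient $\kappa$. They assumed that the distribution of collisions factorizes and that the phase of the wall at impact is uniform. This gives
$$
\overline{V_{n+1}^2}-\overline{V_n^2}=-\eta_1(1-\kappa^2)\overline{V_n^2}+\tfrac12(1+\kappa)^2A^2\eta_2, \tag{1}
$$
where $\eta_1$ is the mean squared sine of the collision angle and $\eta_2$ is the mean square of the vibration profile. Their formulas for $V_{rms}$ and for a dynamical temperature follow from Eq. (1).

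Later work models the speed by a diffusion equation with a coefficient taken from a similar average [4]. A recent review [5] distinguishes saturation of the energy from canonical equilibrium, and notes that this theory does not establish the latter.

Related limits have been studied by physical arguments. Karlis et al. [6] showed that neglecting the displacement of the wall underestimates the heating. Demers and Jarzynski [7] argued that an elastic billiard becomes stochastic in the small-amplitude, or quivering, limit, with flux-weighted phases. Kumaran [8] found stationary distributions for a weakly inelastic particle on a vibrating floor.

In this paper we prove a kinetic limit for the deterministic inelastic billiard and use it to decide when equilibrium is reached. The random model in the proof is essentially that of Ref. [7]. We justify it by a qualitative form of Dolgopyat's method of standard pairs (see Ref. [9]). Restricting a Dirichlet form to first integrals is an idea from the averaging of diffusions [10].

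Section II describes the model, and Sec. III states the evolution laws. They are proved in Sec. IV. Section V contains the criterion for thermalization and its application to the oval. Section VI gives our conclusions.

## II. The time-dependent billiard

Let $Q$ be a bounded connected planar domain whose boundary consists of finitely many smooth arcs, with arclength $s$, unit tangent $\mathbf t$ and inward normal $\mathbf n$. At time $t$ the table is the image of $Q$ under $q\mapsto q+A\cos t\,\mathbf b(q)$, where $\mathbf b$ is a smooth vector field. The normal amplitude $b(s)=\mathbf b\cdot\mathbf n$ is normalized so that $|b|\le1$.

We assume throughout that $b(s)\neq0$ for almost every $s$, and that $\mathbf n(s)\cdot\mathbf n(s')\ne0$ for almost every pair $(s,s')$. Both conditions hold for the oval of Ref. [3],
$$
R(\theta,t)=1+\epsilon\,(1+a\cos t)\cos p\theta,\qquad A=a\epsilon. \tag{2}
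$$

As in the kinetic analysis of Ref. [3], an impact preserves the tangential velocity. It reverses the normal velocity relative to the wall and multiplies it by $\kappa\in[\frac12,1)$. We put
$$
\delta=1-\kappa,\qquad\lambda=\sqrt\delta,
$$
and measure velocities in units of $A/\lambda$.

A visit to the thin layer swept by the wall counts as one *collision*, even if it contains several impacts. The incoming line meets $\partial Q$ at a point $s$ and a time $\psi$, with velocity $z\mathbf t-w\mathbf n$, $w>0$. Write $x=(s,z,w)$, $z=V\cos\alpha$ and $w=V\sin\alpha$. The static billiard map $F$ preserves $V$ and the measure
$$
d\mu=w\,ds\,dz\,dw=V^2dV\,d\nu,\qquad d\nu=\sin\alpha\,ds\,d\alpha. \tag{3}
$$
We call $g$ *invariant* if $g\circ F=g$ almost everywhere. The derivative $\partial_w=\sin\alpha\,\partial_V+V^{-1}\cos\alpha\,\partial_\alpha$ is taken at fixed $(s,z)$.

The only randomness is in the initial ensemble. It has law $f_0(x)\,d\mu\,d\psi/2\pi$, where $f_0$ is bounded and vanishes for large $V$. Let $x_n$ describe the $n$th collision. Orbits for which $x_n$ is undefined, for instance through inelastic collapse, contribute zero to expectations. Their probability will be shown to vanish in the limit.

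We let first $A\to0$ and then $\delta\to0$, with $\tau=n\delta$ fixed. A function $f(\tau,x)$ is a *kinetic limit* if, along some sequence $\delta\to0$,
$$
\limsup_{A\to0}\Big|\,\delta\sum_n\mathbb E\,\varphi(n\delta,x_n)-\iint\varphi f\,d\mu\,d\tau\Big|\longrightarrow0 \tag{4}
$$
for every continuous, compactly supported $\varphi$. Averages with respect to $f(\tau)$ are written $\langle\cdot\rangle$. Finally, we set
$$
T=\frac1{|\partial Q|}\int b^2ds,\qquad M=\text{const}\cdot e^{-V^2/2T},\qquad\int M\,d\mu=1.
$$

## III. System evolution and speed distribution

A single collision already shows what Eq. (1) leaves out. The wall has normal velocity $\lambda u$, where $u=-b\sin t$. A particle with $w>5\lambda$ leaves with normal velocity $w'=\kappa w+(1+\kappa)\lambda u$. If its arrival time $\psi$ is uniform, the time of impact is not: it has density $(1+\lambda u/w)/2\pi$. Hence
$$
\mathbb E\,(w'^2-w^2)=-(1-\kappa^2)w^2+\tfrac12(1+\kappa)(1+3\kappa)\,\delta\,b^2. \tag{5}
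$$
As $\kappa\to1$, the heating is twice that in Eq. (1). This is the effect identified for elastic walls in Refs. [6,7].

To describe the whole distribution, call $g$ a *test function* if it is bounded and invariant, vanishes for large $V$, and has $\partial_wg\in L^2(\mu)$.

**Theorem 1.** *Every sequence $\delta\to0$ has a subsequence along which a kinetic limit exists. Every kinetic limit is bounded on bounded intervals of $\tau$. For almost every $\tau$ it is an invariant probability density, with*
$$
\langle V^2\rangle+\int_0^\tau\!\!\int\frac{b^2|\partial_wf|^2}{1+f}\,d\mu\,d\tau'\le C(1+\tau), \tag{6}
$$
*and for every test function $g$,*
$$
\int f(\tau)g\,d\mu-\int f_0g\,d\mu=-\int_0^\tau\!\!\int\big(b^2\partial_wf+wf\big)\,\partial_wg\,d\mu\,d\tau'. \tag{7}
$$
*In particular,*
$$
\frac{d}{d\tau}\langle V^2\rangle=4\langle b^2\rangle-2\langle V^2\sin^2\alpha\rangle. \tag{8}
$$
*If $\inf|b|>0$, or if the static billiard is ergodic, the kinetic limit is unique.*

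Equation (8) replaces Eq. (1) on every table. Equation (7) says that each point of the wall acts on the normal velocity as a thermostat at the local temperature $b(s)^2$. The static dynamics averages these thermostats along its orbits.

For ergodic tables, such as the stadium [11], the equation can be solved.

**Theorem 2.** *Suppose the static billiard is ergodic. In the limit $A\to0$, then $\delta\to0$, the speed at collision $\lfloor\tau/\delta\rfloor$ converges in distribution to*
$$
\Big|\,e^{-2\tau/3}\,V_0\,\mathbf e+\sqrt{T(1-e^{-4\tau/3})}\;\mathbf Z\,\Big|. \tag{9}
$$
*Here $V_0$ is the initial speed, $\mathbf e\in\mathbb R^3$ is a unit vector, and $\mathbf Z$ is an independent standard Gaussian vector in $\mathbb R^3$. Moreover, $f(\tau)\to M$ in $L^1(\mu)$ as $\tau\to\infty$.*

The running average used in Ref. [3], computed with this law, is
$$
V_{rms}^2=3T+\big(\langle V_0^2\rangle-3T\big)\frac{1-e^{-4\tau/3}}{4\tau/3}. \tag{10}
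$$
It contains the plateau, the growth or decay, and the stagnation. In the original units $V_{sta}^2=3A^2T/(1-\kappa)$. Equation (1), with the ergodic values $\eta_1=2/3$ and $\eta_2=T$, has the same relaxation rate as $\kappa\to1$ but half this stagnation value.

## IV. Kinetic analysis

We first study one collision and show that the phases become random as $A\to0$. We then let $\delta\to0$ with the help of an entropy estimate. Constants $C$ and $c$ do not depend on $\delta$ or $\tau$.

### A. One collision

Fix $s$ with $b(s)\ne0$ and magnify lengths by $\lambda/A$. As $A\to0$, the wall becomes a flat plate at height $\lambda b\cos t$. The particle arrives along the ray $y=-w(t-\psi)$ and leaves along $y=w'(t-\psi')$, with $z$ unchanged.

Call the collision *regular* if it has a finite number $m$ of contacts, all with non-zero relative speed. Regular collisions form an open set, on which $(w',\psi')$ is analytic in $(w,\psi)$. This map is injective, since orbits can be traced backwards.

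For a ray meeting the plate at time $t$ with relative speed $r$, the area element on rays is $w\,dw\,d\psi=r\,dr\,dt$. Free flight preserves this area, and an impact replaces $r$ by $\kappa r$. Therefore
$$
w'dw'd\psi'=\kappa^{2m}\,w\,dw\,d\psi.
$$
Let $\Gamma$ be the image in the $(w,w')$ plane of the measure $\kappa^{2(m-1)}w\,dw\,d\psi/2\pi$ on regular collisions.

**Lemma 1.** *(i) Collisions whose first impact has $r>4\lambda$ have $m=1$. They contribute the measure $r\,dr\,dt/2\pi$, with*
$$
w=r-\lambda u,\qquad w'=\kappa r+\lambda u. \tag{11}
$$
*All other collisions have $w\le5\lambda$ and $w'\le7\lambda$.*

*(ii) The second marginal of $\Gamma$ is at most $\kappa^{-2}w'dw'$. The first is at most $w\,dw$, and its missing mass is at most $C\lambda^3$.*

*Proof.* If $r>4\lambda$, both rays are faster than the plate, so each meets it once. If $r\le4\lambda$, then $w\le5\lambda$. The signed velocity increases at every impact, so all relative speeds are at most $6\lambda$, and $w'\le7\lambda$. This proves (i). The bound on the second marginal follows from injectivity and the area formula.

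Let $E_j$ be the set of collisions with $r\le4\lambda$ that begin with at least $j$ transversal impacts. The maps sending $E_j$ to the data $(r,t)$ of the $j$th impact are injective and have disjoint images. They multiply area by $\kappa^{2(j-1)}$, and their images lie in $\{r\le6\lambda\}$. Thus
$$
\sum_j\kappa^{2(j-1)}|E_j|\le C\delta.
$$
The sets $E_j$ decrease, so $|E_J|\le C\lambda^3$ for $J=\lceil1/\lambda\rceil$. Rays that become tangent after finitely many impacts form a null set. The missing mass is therefore at most $|E_J|+2\delta J|E_1|\le C\lambda^3$. ∎

Collisions with several impacts cannot be discarded, because they occur with probability of order one during $1/\delta$ steps. We need to know that they also depend on the phase.

**Lemma 2.** *For fixed $w>0$, we have $\partial_\psi w'\ne0$ for almost every regular $\psi$.*

*Proof.* We use Ax's theorem [12]: if analytic germs $y_1,\dots,y_j$ are linearly independent over $\mathbb Q$ modulo constants, then $\mathbb C(y_1,\dots,y_j,e^{y_1},\dots,e^{y_j})$ has transcendence degree at least $j+1$.

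Rescale the plate to $y=\cos t$. On an interval of regular $\psi$, the impact times $t_1,\dots,t_m$ are analytic and $t_1$ is not constant. With $v_0=-w$ and $\Delta_j=t_{j+1}-t_j$, the successive velocities satisfy
$$
v_j=-\kappa v_{j-1}-(1+\kappa)\sin t_j,\qquad v_j\Delta_j=\cos t_{j+1}-\cos t_j. \tag{12}
$$
Put $e_j=e^{it_j}$. We show by induction that $t_1,e_1,\dots,e_j$ are algebraically independent. For $j=m$ this implies that $w'=v_m$ is not constant, which proves the lemma. The case $j=1$ is Ax's theorem.

Assume the claim for some $j<m$. Then $v_1,\dots,v_j$ are non-zero elements of the ring $\mathcal R=\mathbb C[e_1^{\pm1},\dots,e_j^{\pm1}]$. By Eq. (12), $t_1,\dots,t_{j+1}$ lie in $\mathbb C(t_1,e_1,\dots,e_{j+1})$. If these times are independent over $\mathbb Q$ modulo constants, Ax's theorem completes the step. Otherwise
$$
\Delta_j=d+q_0t_1+\sum_{1\le l<j}q_l\Delta_l
$$
with rational $q_l$ and a constant $d$. Then $e_{j+1}^{\pm1}$ is integral over $\mathcal R$, and by Eq. (12) so is $v_j\Delta_j$. Since $t_1$ is transcendental over $\mathcal R$, we get $q_0=0$. Since $\mathcal R$ is integrally closed, $v_j\Delta_j\in\mathcal R$.

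Suppose $l$ is the largest index with $q_l\ne0$. Regard the $e$'s as free variables in $\mathbb C^*$. Choose them successively so that $v_1,\dots,v_{l-1}\neq0$, then $v_l=0$, then $\cos t_{l+1}\ne\cos t_l$ and $v_j\ne0$. At this point $v_j\Delta_j$ has a pole, which is impossible.

Hence $\Delta_j=d>0$ and $d\,v_j=\cos(t_j+d)-\cos t_j$. The constant term of the left side is $d(-\kappa)^jv_0\ne0$, while that of the right side is zero. This contradiction completes the induction. ∎

### B. Randomization of the phase

Define a Markov chain with killing as follows. Given $x=(s,z,w)$, draw $\psi$ uniformly. If the collision is regular, move to $F(s,z,w')$ with probability $\kappa^{2(m-1)}$. In all other cases the chain is killed.

Let $K$ be its transition operator and $f_n$ its density at step $n$. Lemma 1 gives
$$
\|f_n\|_\infty\le\kappa^{-2n}\|f_0\|_\infty.
$$

**Lemma 3.** *For fixed $\delta$ and $n$, and bounded continuous $\varphi\ge0$, the deterministic billiard satisfies*
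$$
\liminf_{A\to0}\mathbb E\,\varphi(x_n)\ge\int\varphi f_n\,d\mu. \tag{13}
$$

*Proof.* We prove the following statement by induction on $n$. For almost every $x$, and any curves of initial data $\psi\mapsto(x_A(\psi),\psi)$ on $[0,2\pi]$ with $x_A\to x$ in $C^1$ along a sequence $A\to0$,
$$
\liminf\frac1{2\pi}\int\varphi(x_n)\,d\psi\ge K^n\varphi(x).
$$
Constant curves and Fatou's lemma then give Eq. (13). The case $n=0$ is immediate.

Near a regular collision, the impact times of the magnified true billiard are simple zeros of functions that are smooth up to $A=0$. By the implicit function theorem, its outgoing data $(x',\psi')$ converge to those of the plate, locally in $C^1$. The next collision has
$$
x_1=F(x'),\qquad\psi_1=\psi'+(\lambda/A)\,\Theta(x'),
$$
where $\Theta$ is the length of the static chord divided by $V$. Differentiating $q(s)+\Theta\,(z\mathbf t+w'\mathbf n)=q(s_1)$ gives
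$$
\partial_{w'}\Theta=\Theta\;\mathbf n(s)\cdot\mathbf n(s_1)/w_1,
$$
which is non-zero almost everywhere.

The transition kernel preserves null sets by Lemma 1. Together with Lemma 2, this shows that for almost every $x$ and almost every regular $\psi$:

- the map $F$ is smooth near $(s,z,w'(\psi))$, and the chord touches the boundary only at its ends;
- the function $\ell(\psi)=\partial_{w'}\Theta\,\partial_\psi w'$ is non-zero;
- the point $y(\psi)=F(s,z,w'(\psi))$ satisfies the induction hypothesis.

The first two conditions are open. Take a compact interval on which they hold. There $(A/\lambda)\,d\psi_1/d\psi\to\ell$ uniformly.

Cut the interval into cells on which $\psi_1$ runs through one period. The cells have length $O(A)$. On each cell the density of $\psi_1$ is uniform up to a factor $1+o(1)$, and $dx_1/d\psi_1=O(A)$. Thus the cell containing a given $\psi$ is mapped to a curve that tends to $y(\psi)$ in $C^1$.

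By induction, the lower limit of the mean of $\varphi(x_n)$ over this cell is at least $K^{n-1}\varphi(y(\psi))$, for almost every $\psi$. Apply Fatou's lemma and exhaust the open set by such intervals. Since $\kappa^{2(m-1)}\le1$, the statement follows. ∎

### C. Mass and entropy

By Eq. (5) and Lemma 1(i), the conditional mean increase of $V^2$ in one step of the chain is at most $49\delta$. Hence $\int V^2f_n\,d\mu\le C(1+n\delta)$. By the maximal inequality for supermartingales, the speed exceeds $R$ before step $\tau/\delta$ with probability at most $C(1+\tau)/R^2$.

The probability of being killed at step $n$ while $V\le R$ is at most $CR\lambda^3\|f_n\|_\infty$. Taking $R=\lambda^{-1/3}$ shows that the total loss up to step $\tau/\delta$ tends to zero.

Apply Lemma 3 to $\varphi$ and to $\sup\varphi-\varphi$. As $A\to0$, the billiard and the chain then differ by at most a multiple of this loss. Consequently, the kinetic limits are exactly the weak-* limit points of
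$$
f^\delta(\tau)=f_{\lfloor\tau/\delta\rfloor}.
$$
Such limit points exist. They are probability densities and satisfy the first bound in Eq. (6).

They are also invariant. Let $\varphi$ be continuous, with compact support in the open set where $F^{-1}$ is smooth. Then $K\varphi\to\varphi\circ F$ uniformly. Integrating $\int f_{n+1}\varphi\,d\mu=\int f_nK\varphi\,d\mu$ against a smooth function of $\tau$ gives $f\circ F=f$.

For the second bound we use the non-negative convex function $\Phi(y)=y\log(1+y)$. At fixed $(s,z)$, the density after a collision is $\vartheta\hat f_n$. Here $\vartheta\le\kappa^{-2}$ is the density of the second marginal of $\Gamma$, and $\hat f_n(w')$ is the conditional mean of $f_n(w)$ given $w'$. We have
$$
\Phi(\vartheta y)\le\vartheta\Phi(y)+\vartheta y\log\kappa^{-2}.
$$
Next, $\Phi(y)-(1+y)\log(1+y)$ is convex, and
$$
\mathbb E(Y\log Y)-\mathbb EY\log\mathbb EY\ge\operatorname{Var}\sqrt Y.
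$$
So the gap in Jensen's inequality for $\Phi$ is at least the conditional variance of $H_n=\sqrt{1+f_n}$.

Let $D_n$ be the integral of this variance against $\vartheta\,d\mu$. Since $F$ preserves $\mu$,
$$
\int\Phi(f_{n+1})\,d\mu\le\int\Phi(f_n)\,d\mu-D_n+\log\kappa^{-2},
\qquad
\sum_{n\le\tau/\delta}D_n\le C(1+\tau). \tag{14}
$$

For $w'>7\lambda$, Eq. (11) gives $\vartheta=\kappa^{-2}$ and $w=w'/\kappa-(1+1/\kappa)\lambda u$. The conditional density of $t$ is $(1-\lambda u/w')/2\pi$. The conditional law of $w$ therefore dominates a fixed multiple of the uniform law on
$$
I_\rho=[\rho-2\lambda|b|,\rho+2\lambda|b|],\qquad\rho=w'/\kappa.
$$
Write $h_\rho$ and $\sigma_\rho^2$ for the mean and variance of $H_n$ on $I_\rho$. Then
$$
\int ds\,dz\int_{\rho>14\lambda}\sigma_\rho^2\,\rho\,d\rho\le CD_n.
$$

Now let $d\hat\mu=r\,ds\,dz\,dr\,dt/2\pi$ on $\{r>15\lambda\}$. For any function $g$, define
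$$
g_\pm=g(s,z,r\pm\lambda u),\qquad\nabla_\lambda g=(g_+-g_-)/\lambda.
$$
If $|\rho-r|\le\lambda|b|$, both points $r\pm\lambda u$ lie in $I_\rho$. Use
$$
(H_{n,+}-H_{n,-})^2\le2\sum_\pm(H_{n,\pm}-h_\rho)^2,
$$
average over these $\rho$, and exchange the integrals in $r$ and $\rho$. This gives $\delta\int|\nabla_\lambda H_n|^2d\hat\mu\le CD_n$. Together with Eq. (14), it implies
$$
\int_0^\tau\!\!\int\frac{|\nabla_\lambda f^\delta|^2}{2+f^\delta_++f^\delta_-}\,d\hat\mu\,d\tau'\le C(1+\tau). \tag{15}
$$

Thus $\nabla_\lambda f^\delta$ is bounded in $L^2$ on bounded intervals of $\tau$. Testing against smooth functions identifies its weak limit as $2u\,\partial_wf$. The function $(P,y)\mapsto P^2/y$ is convex, so Eq. (15) passes to the limit and gives the second bound in Eq. (6).

### D. The limit equation

Let $g$ be a test function. Invariance and Lemma 1 give
$$
\int(f_{n+1}-f_n)g\,d\mu=\int ds\,dz\int f_n(w)\,[g(w')-g(w)]\,d\Gamma+O(\lambda^3).
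$$

Collisions with $r\le15\lambda$ have $w,w'\le16\lambda$, and both marginals are at most $4w\,dw$. Subtract from $g$ its mean over this range. The measure $w\,dw$ is the radial measure of a disc, so Poincaré's inequality bounds their contribution by
$$
C\delta\,\|f_n\|_\infty\,\|\partial_wg\|_{L^2(\mu;\,w<16\lambda)}=o(\delta).
$$

For the remaining collisions use Eq. (11) and the symmetry $t\to-t$, which exchanges $g_+$ and $g_-$. Their contribution is exactly
$$
\int f_{n,-}\,\big[g(\kappa r+\lambda u)-g(r+\lambda u)\big]\,d\hat\mu-\frac\delta2\int\nabla_\lambda f_n\,\nabla_\lambda g\,d\hat\mu. \tag{16}
$$
By continuity of translations and dilations in $L^2$, the bracket divided by $\delta$ converges strongly to $-w\,\partial_wg$. Likewise, $\nabla_\lambda g$ converges strongly to $2u\,\partial_wg$.

Sum over $n<\tau/\delta$ and pair these strong limits with the weak limits found above. Since the phase average of $2u^2$ is $b^2$, we obtain Eq. (7). The argument also shows that $\int f^\delta(\tau)g\,d\mu$ converges for every $\tau$ along the subsequence.

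To obtain Eq. (8), take $g=RG(V^2/R)-RG(\infty)$, where $G$ is smooth, equals its argument on $[0,1]$, and is eventually constant. Integrate by parts in $w$, use conservation of mass, and let $R\to\infty$. Dominated convergence applies by Eq. (6).

### E. Uniqueness and the ergodic solution

If $\inf|b|>0$, the $L^2$ norms of $b\,\partial_wf$ and $\partial_wf$ are comparable. The same is true of invariant $f$ on an ergodic table, because $f$ then depends only on $V$.

Consider any invariant solution of Eq. (7), of either sign, with $f$ and $\partial_wf$ square integrable on bounded intervals of $\tau$. Truncation extends Eq. (7) to unbounded square-integrable $g$ with the other properties of a test function. After mollifying in time, we may take $g=f\,\zeta(V/R)^2$, where $\zeta$ is a smooth cutoff.

Integrate the damping term by parts and let $R\to\infty$. In the norm of $L^2(\mu)$, this yields
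$$
\tfrac12\|f(\tau)\|^2+\int_0^\tau\|b\,\partial_wf\|^2d\tau'\le\tfrac12\|f_0\|^2+\int_0^\tau\|f\|^2d\tau'. \tag{17}
$$
Gronwall's lemma, applied to a difference of solutions, proves uniqueness. This completes the proof of Theorem 1.

For an ergodic table, $f$ and $g$ depend only on $V$. The $\nu$-averages of $\sin^2\alpha$ and $b^2\sin^2\alpha$ are $2/3$ and $2T/3$. Equation (7) becomes
$$
\partial_\tau f=\frac{2}{3V^2}\,\partial_V\Big[V^2\big(T\,\partial_Vf+Vf\big)\Big].
$$
This is the radial Fokker–Planck equation of the Ornstein–Uhlenbeck process
$$
d\mathbf X=-\tfrac23\mathbf X\,d\tau+\sqrt{4T/3}\;d\mathbf B\quad\text{in }\mathbb R^3.
$$
Its solution lies in the uniqueness class, has the radial law (9), and tends to $M$ in $L^1$. This proves Theorem 2.

## V. Connection with thermodynamics

Collisions sample a gas with an extra factor $w$, as in Eq. (3). Thus $M\,d\mu$ is the collision law of a two-dimensional gas in canonical equilibrium. For particles of mass $m_0$, its temperature is
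$$
k_BT_d=\frac{m_0A^2}{1-\kappa}\,\frac1{|\partial Q|}\int b^2ds.
$$

Let $\bar f_\tau=\tau^{-1}\int_0^\tau f\,d\tau'$. We say that the gas *thermalizes* if $\bar f_\tau$ converges weakly in $L^1(\mu)$, along some sequence $\tau\to\infty$, to a density that depends only on $V$. This weak requirement makes a negative answer stronger.

Call $\chi(s,\alpha)$ *admissible* if it is bounded and invariant, with $\cos\alpha\,\partial_\alpha\chi\in L^2(\nu)$. The relevant condition is
$$
\int(b^2-T)\,\chi\,d\nu=0,\qquad\int(b^2-T)\,\chi\sin^2\alpha\,d\nu=0. \tag{18}
$$
It expresses that the different invariant regions of phase space see the same mean wall temperature.

**Theorem 3.** *(a) On any table, if a kinetic limit thermalizes, then the limiting density is $M$, and Eq. (18) holds for every Lipschitz invariant $\chi$.*

*(b) Let $Q$ be a smooth convex table with positive curvature that is not of constant width, and let $b$ be nowhere zero. If Eq. (18) holds for all admissible $\chi$, then $\bar f_\tau\to M$ weakly in $L^1$ for every initial ensemble. Otherwise no initial ensemble thermalizes.*

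In particular, a vibration of constant normal amplitude thermalizes every table in (b), including every non-circular ellipse.

We need one geometric fact.

**Lemma 4.** *For a table as in Theorem 3(b), an invariant function $G(s,z)$ independent of $w$ is constant.*

*Proof.* We may assume $G$ is bounded and smooth in $\log|z|$, since truncation and averaging over dilations of $z$ preserve invariance. For nearby boundary points $q_i,q_j$, invariance reads
$$
G(s_i,z)=G(s_j,c_{ij}z),\qquad c_{ij}=\frac{\mathbf t_j\cdot(q_j-q_i)}{\mathbf t_i\cdot(q_j-q_i)}>0.
$$
Fixing a typical $s_j$ shows that $G$ has a version that is continuous for $z\ne0$. The relation then holds for all nearby pairs. Hence $G(s_1,\cdot)$ is unchanged by dilation by $c_{12}c_{23}c_{31}$.

Suppose this product equals one throughout an arc. Then $c_{ij}=\beta_i/\beta_j$ for a positive function $\beta$, and $X=\beta\mathbf t$ satisfies
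$$
(X_i-X_j)\cdot(q_i-q_j)=0.
$$
So $X$ is an infinitesimal rigid motion tangent to the arc, and the arc is circular.

Since $Q$ is not a disc, the product takes an interval of values for some $s_1$. Therefore $G(s_1,\cdot)$ is constant on each half-line, and short chords carry these two constants around the boundary. If the constants differed, the billiard would preserve the sign of $z$. Every chord normal at one end would then be normal at the other, which characterizes constant width. ∎

*Proof of Theorem 3.* For a test function $g$, integration by parts gives
$$
\int(b^2\partial_wM+wM)\,\partial_wg\,d\mu=\frac1T\int(b^2-T)\Big(2-\frac{V^2\sin^2\alpha}T\Big)Mg\,d\mu. \tag{19}
$$
If this vanishes for $g=\phi(V)\chi$ and all $\phi\in C_c^\infty(0,\infty)$, then Eq. (18) holds for $\chi$.

Conversely, for any test function $g$, the functions $\int gMV^2dV$ and $\int gMV^4dV$ are admissible. To see this, use $\cos\alpha\,\partial_\alpha=V\partial_w-V\sin\alpha\,\partial_V$ and integrate by parts in $V$. So $M$ is a stationary solution of Eq. (7) exactly when Eq. (18) holds for all admissible $\chi$.

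*(a)* Equations (6) and (7), with convexity, give
$$
\int\frac{b^2|\partial_w\bar f_\tau|^2}{1+\bar f_\tau}\,d\mu\le C,\qquad
\int(b^2\partial_w\bar f_\tau+w\bar f_\tau)\,\partial_wg\,d\mu=O(1/\tau).
$$
A weakly convergent sequence $\bar f_\tau$ is uniformly integrable. By the first bound and Cauchy–Schwarz, so is $b\,\partial_w\bar f_\tau$ on bounded sets. Hence the limit $f_\infty(V)$ satisfies
$$
\int(b^2\partial_wf_\infty+wf_\infty)\,\partial_wg\,d\mu=0
$$
whenever $\partial_wg$ is bounded. Taking $g=g(V)$ gives $Tf_\infty'+Vf_\infty=0$, so $f_\infty=M$. Taking $g=\phi(V)\chi$ gives Eq. (18).

*(b), necessity.* By Eq. (17), the solution operator $S_\sigma$ extends to a semigroup on $L^2$. It preserves positivity and mass, so it also extends to a contraction of $L^1$. Moreover, $\|S_\sigma\bar f_\tau-\bar f_\tau\|_1\le2\sigma/\tau$.

If the gas thermalizes, part (a) and weak continuity give $S_\sigma M=M$. Thus $M$ is stationary, and Eq. (18) holds for all admissible $\chi$.

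*(b), sufficiency.* Write $f=\varrho M$. Equation (7) corresponds to the form
$$
\mathcal E(\varrho,g)=\int\big[b^2\partial_w\varrho+(1-b^2/T)\,w\varrho\big]\,\partial_wg\;M\,d\mu
$$
on invariant functions with $\varrho,\partial_w\varrho\in L^2(M\mu)$. This form is bounded, because integration by parts gives $\|w\varrho\|\le C(\|\varrho\|+\|\partial_w\varrho\|)$ in that space.

Applying the stationarity of $M$ to truncations of $\varrho^2$ shows that
$$
\mathcal E(\varrho,\varrho)=\|b\,\partial_w\varrho\|^2.
$$
Lions' existence theorem for parabolic equations [13] then gives a solution with
$$
\sup_\tau\|\varrho\|^2+\int_0^\infty\|\partial_w\varrho\|^2d\tau<\infty.
$$
By the uniqueness in Sec. IV E, $\varrho M$ is the kinetic limit.

The time averages of $\varrho$ are bounded, and their $w$-derivatives tend to zero. Every weak limit point is therefore invariant and independent of $w$. By Lemma 4 and conservation of mass, it equals one. ∎

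We now return to the oval.

**Theorem 4.** *Let $p\ge2$ and $0<\epsilon<1/(1+p^2)$. No kinetic limit of the billiard (2) thermalizes, whatever the initial ensemble.*

This includes the shape $p=3$, $\epsilon=0.08$ of Ref. [3].

*Proof.* We use the theorem of Lazutkin [14], in the smooth form due to Kovachev and Popov [15]. For a smooth convex table with curvature $k>0$, there is a function
$$
I=k(s)^{-2/3}(1-\cos\alpha)+O(\alpha^4),
$$
smooth in $(s,\cos\alpha)$ near $\alpha=0$, with the following property. The curves $I=\iota$ are invariant for all $\iota$ in a set $\mathcal C$ that has positive measure in every interval $(0,\iota_0)$.

For small $\iota_0$, the function
$$
\chi=\int_{\mathcal C\cap(0,\iota_0)}\mathbf 1_{\{I<\iota\}}\,d\iota
$$
is invariant and Lipschitz. Also,
$$
\int_{I<\iota}(b^2-T)\,d\nu=\iota\int(b^2-T)k^{2/3}ds+O(\iota^2),
$$
$$
\int_{I<\iota}(b^2-T)\sin^2\alpha\,d\nu=\iota^2\int(b^2-T)k^{4/3}ds+O(\iota^3).
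$$
Suppose the gas thermalizes. Apply Theorem 3(a) and let $\iota_0\to0$. Together with the definition of $T$, this gives
$$
\int(b^2-T)\,k^{2j/3}\,ds=0,\qquad j=0,1,2. \tag{20}
$$

We show that these three conditions are incompatible. Put
$$
c=\cos p\theta,\qquad R=1+\epsilon c,\qquad P=p^2\epsilon^2(1-c^2),\qquad y=p^2\epsilon c.
$$
Then
$$
\frac1{b^2}=\frac1{c^2}+\frac{P}{(cR)^2},\qquad k=\frac{R(R+y)+2P}{(R^2+P)^{3/2}}>0.
$$
On each side of $c=0$, the quantity $|c|R$ increases with $|c|$, while $P$ decreases. So $b^2$ increases strictly from $0$ to $1$ with $|c|$. It follows that $b^2-T$ has the sign of $(c-c_-)(c-c_+)$ for some $-1<c_-<0<c_+<1$.

Differentiating the curvature gives
$$
\frac{(R^2+P)^{5/2}}{\epsilon}\,\frac{dk}{dc}=(p^2-1)R^3+(p^2-4)RP+3Ry(y-R)+3yP.
$$
In our range, $R>4/5$, $|y|<1$ and $P<4/25$. Since $y(y-R)\ge-R^2/4$, the right side is at least
$$
\tfrac94\big(\tfrac45\big)^3-\tfrac{12}{25}>0.
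$$
Thus $k$ is strictly increasing in $c$. With $k_\pm=k(c_\pm)$, we conclude that
$$
\int(b^2-T)\big(k^{2/3}-k_-^{2/3}\big)\big(k^{2/3}-k_+^{2/3}\big)\,ds>0.
$$
This contradicts Eq. (20). ∎

Physically, the caustics weight the wall by powers of its curvature. Orbits near the boundary therefore see a different mean temperature from the gas as a whole.

## VI. Conclusions

We have derived an equation for the full collision distribution from the deterministic billiard, with no assumption on phases, factorization or ergodicity. It corrects the heating term of Eq. (1) by a factor of two. On ergodic tables it gives the entire evolution of the speed distribution in closed form.

It also decides whether the wall is a true heat reservoir. Ergodicity is sufficient. So is uniform amplitude, on smooth positively curved tables not of constant width. The convex oval has neither property and does not reach canonical equilibrium, although its energy may still saturate.

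The results have three limitations.

- The limit $A\to0$ is taken before $\kappa\to1$, with no rate, and the moment formulas refer to the limiting law. The simulations of Ref. [3], where a flight lasts a time comparable to the wall period, lie outside this regime.
- The amplitude of the oval has zeros, and we have not proved that its kinetic limit is unique. Theorems 1 and 4 hold for every such limit.
- We have not determined whether the oval approaches a non-thermal stationary state, or what happens when it is not convex.
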